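\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\map}{\rightarrow}
\newcommand{\head}[1]{\par\medskip{\bf #1}}

\begin{document}

\title[Cannon-Thurston maps for acylindrical complexes]{Acylindrical complexes of hyperbolic groups and Cannon-Thurston maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20F65, 20F67}
\keywords{Complexes of groups, Cannon-Thurston map, hyperbolic groups, acylindrical action}
\maketitle

A developable complex of groups (see \cite[Chapter III.$\mathcal C$]{BH}) encodes an action on a simply connected complex, its universal cover, much as a graph of groups encodes an action on a tree. Bestvina and Feighn \cite{BF} gave conditions under which a graph of hyperbolic groups has hyperbolic fundamental group. Martin \cite{Mar14,Mar15} did so in all dimensions for {\em acylindrical} actions, that is, when the subsets with infinite pointwise stabilizer have uniformly bounded diameter. This note gives a short proof of the theorem of Sardar and Tomar \cite[Theorem 0.4]{ST21} on Cannon-Thurston maps in Martin's setting. As usual, complexes are connected and carry metrics with finitely many shapes of cells.

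\head{Theorem} (Martin). {\em Consider a developable complex of groups over a finite simplicial complex, with hyperbolic local groups and with qi embeddings as local maps. If its universal cover is CAT(0) and hyperbolic, and its fundamental group acts acylindrically there, then the fundamental group is hyperbolic and contains the local groups as quasiconvex subgroups.}

\medskip
Let $G(\YY)$ be such a complex of groups over $Y$, with fundamental group $G$ and universal cover $B$. Its restriction $G(\YY_1)$ to a connected subcomplex $Y_1$ is again developable, with fundamental group $H$ and universal cover $B_1$, say. There are a natural homomorphism $H\map G$ and a natural equivariant simplicial map $f:B_1\map B$. Sardar and Tomar asked when $H\map G$ extends continuously to Gromov boundaries. Their answer involves the following condition, which they call admitting a Cannon-Thurston map {\em in the strong sense}.

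\head{Definition.} {\em A map $f:X_1\map X$ of hyperbolic geodesic spaces satisfies} Mitra's criterion {\em if, for a base point $o_1\in X_1$, the following holds. For each $R$ there is $N$ such that, whenever a geodesic $[x,y]$ misses $B(o_1,N)$, every geodesic $[f(x),f(y)]$ misses $B(f(o_1),R)$.}

\medskip
The Gromov product $(x|y)_{o_1}$ differs from $d(o_1,[x,y])$ by a bounded amount. So the criterion says that $(f(x)|f(y))_{f(o_1)}$ is large whenever $(x|y)_{o_1}$ is large. Boundaries and their topologies are defined by these products. Hence the criterion yields a {\em Cannon-Thurston map}: a continuous map $\partial f:\partial X_1\map\partial X$ with $f(x_n)\map\partial f(\xi)$ whenever $x_n\map\xi$ (cf.\ \cite[Lemma 2.1]{Mit98}).

\begin{theorem}[Sardar--Tomar]\label{main}
Let $G(\YY)$ satisfy the hypotheses of Martin's theorem. Assume that $H\map G$ is injective, that $B_1$ is CAT(0) and hyperbolic, and that $f:B_1\map B$ satisfies Mitra's criterion. Then $H$ is hyperbolic and $H\map G$ has a Cannon-Thurston map. Furthermore, $H\map G$ is a qi embedding exactly when $\partial f:\partial B_1\map\partial B$ is injective.
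\end{theorem}

The argument outlined in \cite{ST21} compares Martin's explicit models of $\partial H$ and $\partial G$. The only complete proof we know is the later one in \cite{ST23}. It passes through a general theory of coned-off spaces, in which the boundary of a space is divided into the boundary of the cone-off and the limit sets of the coned subsets (see also \cite{DT,AM}). We need neither description of the boundary. As in \cite{ST21,ST23}, Martin's theorem supplies the hyperbolicity of the two groups and the quasiconvexity of the local groups. The rest is the following statement, which also contains \cite[Theorem 3]{ST23}.

\begin{theorem}\label{graphs}
Let $H\le G$ be hyperbolic groups acting, with finitely many orbits of edges, on connected hyperbolic graphs $X_1$ and $X$ respectively. Assume that the vertex stabilizers of both actions are quasiconvex in $G$. Let $f:X_1\map X$ be an $H$-equivariant simplicial map satisfying Mitra's criterion. Then:
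\begin{enumerate}
\item the inclusion $H\map G$ satisfies Mitra's criterion;
\item it is a qi embedding if and only if $\partial f$ is injective.
\end{enumerate}
\end{theorem}

Here is the idea. Although $H$ may be distorted in $G$, the elements of $H$ that move a base vertex of $X_1$ by at most $r$ form a quasiconvex subset of $G$. Therefore a geodesic of $H$ whose image in $X_1$ has bounded size stays close to a geodesic of $G$. Now cut an arbitrary geodesic of $H$ at its first and last visits to a large ball of $X_1$. The observation just made controls the middle piece, and the hypothesis on $f$ controls the two outer pieces.

This cutting argument, with Lemma \ref{close}, is the simplification offered here. The tools are known. Quasiconvexity of products is in Minasyan \cite{Min}. Lemma \ref{shadow} is a case of a result of Kapovich and Rafi \cite[Corollary 2.4]{KR}, a version of which also appears in \cite{ST23}. That an injective Cannon-Thurston map forces quasiconvexity is due to Mitra \cite{Mit99}. We include proofs of all three. Beyond the basic properties of boundaries and of quasiconvex subgroups, Theorem \ref{graphs} uses only slim triangles and the stability of quasigeodesics: in a hyperbolic space, a quasigeodesic segment is Hausdorff close to any geodesic with the same endpoints, with a bound depending only on the constants \cite[III.H.1.7]{BH}.

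\head{Notation.} We work in the setting of Theorem \ref{graphs}. Choose a finite generating set of $G$ containing one of $H$, so that $d_G\le d_H$. Geodesics in the two Cayley graphs are written $[a,b]_G$ and $[a,b]_H$. A geodesic in a graph is identified with its sequence of vertices. Fix an integer $\delta\ge1$ for which triangles in all four graphs are $\delta$-slim; quadrilaterals are then $2\delta$-slim.

Fix a vertex $o_1\in X_1$ and put $o=f(o_1)$, so that $f(ho_1)=ho$. Let $L\geq1$ be an integer such that both orbit maps $h\mapsto ho_1$ and $g\mapsto go$ are $L$-Lipschitz, and every vertex is within $L$ of the corresponding orbit. For integers $r\ge0$ set
\[
H_r=\{h\in H: d(o_1,ho_1)\le r\},\qquad G_r=\{g\in G: d(o,go)\le r\}.
\]
The vertex stabilizers of $H$ are undistorted in $G$, hence in $H$. So they are quasiconvex in $H$ too.

\head{Three lemmas.}

\begin{lemma}\label{qc}
Each $G_r$ is quasiconvex in $G$. Each $H_r$ is quasiconvex in both $H$ and $G$.
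\end{lemma}

\begin{proof}
By slimness, a subset $A$ of a hyperbolic group is quasiconvex if and only if the geodesics $[1,a]$, $a\in A$, lie in a bounded neighborhood of $A$. This property passes to finite unions. It also passes to products $AA'$ of nonempty sets, because $[1,aa']$ lies within $\delta$ of $[1,a]\cup a[1,a']$, and $A$ lies in a bounded neighborhood of $AA'$. So it is enough to build $G_r$ and $H_r$ from finite sets and vertex stabilizers by finitely many unions and products. We do this for $G_r$; the case of $H_r$ is the same.

Let $V\ni o$ be a set of representatives for the finitely many orbits of vertices. There are finite sets $T_{vw}\subset G$, for $v,w\in V$, such that the neighbors of $v$ are exactly the vertices $ptw$ with $p\in\operatorname{Stab}(v)$, $w\in V$, $t\in T_{vw}$. Put $A_r(v)=\{g:d(o,gv)\le r\}$. Then $A_0(v)$ is $\operatorname{Stab}(o)$ or empty, and
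\[
A_{r+1}(v)=A_r(v)\cup\bigcup_{w\in V}A_r(w)\,T_{vw}^{-1}\operatorname{Stab}(v).
\]
Since $G_r=A_r(o)$, induction on $r$ finishes the proof.
\end{proof}

\begin{lemma}\label{shadow}
There is $D$ such that, for all $a,b\in G$ and all choices of geodesics, the Hausdorff distance between $[a,b]_G\cdot o$ and $[ao,bo]$ is at most $D$. The same holds for $[a,b]_H\cdot o_1$ and $[ao_1,bo_1]$ when $a,b\in H$.
\end{lemma}

\begin{proof}
The two cases are alike, and we follow the usual proof of stability of quasigeodesics. Write $[ao,bo]=(z_0,\dots,z_n)$ and $Q_i=\{g\in G:d(go,z_i)\le L\}$. These sets are nonempty, $a\in Q_0$ and $b\in Q_n$. For $i\le j$ let $E_{ij}$ be the supremum of $d(xo,\{z_i,\dots,z_j\})$ over all vertices $x$ of all geodesics from $Q_i$ to $Q_j$. If $j-i\le1$, quasiconvexity of $G_{2L+1}$ bounds $E_{ij}$ by a constant $C$ depending only on the action. Slimness gives $E_{ij}\le L\delta+\max(E_{ik},E_{kj})$ for $i\le k\le j$. So, by bisection,
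\begin{equation}\label{log}
E_{ij}\le C+L\delta\lceil\log_2 m\rceil\qquad\text{whenever } m\ge\max(1,j-i).
\end{equation}

Let $E=E_{ij}$ be the largest of these integers. Say it is attained at $x\in[g,g']_G$, where $g\in Q_i$ and $g'\in Q_j$, and $d(xo,z_t)=E$ with $i\le t\le j$. Put
\[
s=2E+2L\delta+1,\qquad i'=\max(i,t-s),\qquad j'=\min(j,t+s).
\]
Choose $u\in Q_{i'}$ and $u'\in Q_{j'}$, taking $u=g$ if $i'=i$ and $u'=g'$ if $j'=j$. Then $x$ is within $2\delta$ of a vertex $y$ of $[g,u]_G\cup[u,u']_G\cup[u',g']_G$. If $i'>i$ and $y\in[g,u]_G$, then $yo$ is within $E$ of some $z_k$ with $k\le t-s$. This gives $s\le d(z_t,z_k)\le 2E+2L\delta$, which is false. The other end is symmetric, so $y\in[u,u']_G$. By \eqref{log},
\[
E\le 2L\delta+E_{i'j'}\le 2L\delta+C+L\delta\lceil\log_2(4E+4L\delta+2)\rceil .
\]
Hence $E\le E_0$ for a constant $E_0$ depending only on the action.

Thus we can assign to each $x\in[a,b]_G$ a vertex $z_t$ within $E_0$ of $xo$, assigning $z_0$ to $a$ and $z_n$ to $b$. Consecutive assigned vertices are at most $2E_0+L$ apart, so every $z_t$ is that close to an assigned one. Take $D=3E_0+L$.
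\end{proof}

\begin{lemma}\label{close}
For each $r$ there is $K_r$ with the following property. If $a,b\in H$ and $d(ao_1,bo_1)\le r$, then any geodesics $[a,b]_H$ and $[a,b]_G$ are at Hausdorff distance at most $K_r$ in $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{qc}, $H_r$ is $k$-quasiconvex in $G$ for some $k=k(r)$. As $a,b\in aH_r\subset H$, each vertex $g_i$ of $[a,b]_G=(g_0,\dots,g_n)$ is within $k$ of some $h_i\in H$. Take $h_0=a$ and $h_n=b$. Let $c$ be the largest $H$-length of an element of the finite set $H\cap B_G(1,2k+1)$. Then
\[
|i-j|-2k\le d_G(h_i,h_j)\le d_H(h_i,h_j)\le c\,|i-j|.
\]
So $(h_i)$ is a quasigeodesic of $H$ with constants depending only on $r$. By stability it is uniformly Hausdorff close to $[a,b]_H$ in $H$, and hence also in $G$.
\end{proof}

\head{Existence of the Cannon-Thurston map.}

\begin{proof}[Proof of Theorem \ref{graphs}(1)]
Fix $R$ and let $U=B_G(1,R+2\delta)$. For some $r=r(R)$ we have:
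\begin{equation}\label{far}
\text{if a geodesic $[a,b]_H$ misses $H_r$, then every $[a,b]_G$ misses $U$.}
\end{equation}
Indeed, by Lemma \ref{shadow}, $[ao_1,bo_1]$ is then farther than $r-D$ from $o_1$. For large $r$, Mitra's criterion for $f$ puts $[ao,bo]$ farther than $D+L(R+2\delta)$ from $o$. Lemma \ref{shadow} now shows that $[a,b]_G$ misses $U$.

Let $\lambda=[a,b]_H$, and suppose that some $[a,b]_G$ meets $B_G(1,R)$. By \eqref{far}, $\lambda$ meets $H_r$. Let $a'$ and $b'$ be its first and last vertices in $H_{r+L}$. The part of $\lambda$ from $a$ to $a'$ is a single point or misses $H_r$, since the orbit map is $L$-Lipschitz. So $[a,a']_G$ reduces to $a'$ or misses $U$. Likewise $[b',b]_G$ reduces to $b'$ or misses $U$. Slimness of the quadrilateral $a,a',b',b$ in $G$ therefore forces $[a',b']_G$ to meet $U$.

As $d(a'o_1,b'o_1)\le 2r+2L$, Lemma \ref{close} shows that $\lambda$ meets
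\[
H\cap B_G(1,R+2\delta+K_{2r+2L}).
\]
This finite set lies in a ball $B_H(1,N)$, with $N$ depending only on $R$. We have proved Mitra's criterion in contrapositive form.
\end{proof}

\head{Injectivity and qi embeddings.} We use the following consequence of the triangle inequality:
\begin{equation}\label{product}
\text{if $p$ is within $c$ of both $[z,x]$ and $[z,y]$, then }(x|y)_z\ge d(z,p)-2c.
\end{equation}
(Add the inequality $d(p,x)\le d(z,x)-d(z,p)+2c$ to the same one for $y$.) Gromov products in $G$ are written $(a|b)^G_x$.

\begin{proof}[Proof of Theorem \ref{graphs}(2)]
Suppose that $H\map G$ is a qi embedding, and let $\zeta\ne\zeta'$ in $\partial X_1$. Choose $a_n,b_n\in H$ with $a_no_1\map\zeta$ and $b_no_1\map\zeta'$. The geodesics $[a_no_1,b_no_1]$ meet a fixed ball. By Lemma \ref{shadow} there are $x_n\in[a_n,b_n]_H$ with $(x_no_1)$ bounded, and then $(x_no)$ is bounded as well. By stability, $x_n$ is uniformly close to $[a_n,b_n]_G$. By Lemma \ref{shadow} again, the geodesics $[a_no,b_no]$ meet a fixed ball. Hence $\partial f(\zeta)\ne\partial f(\zeta')$.

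Conversely, suppose that $\partial f$ is injective.

\smallskip
{\em Step 1: the two ends of a geodesic line $\ell$ of $H$ have distinct images in $\partial G$.}
Translate so that $\ell(0)=1$, and put $a_n=\ell(-n)$, $b_n=\ell(n)$. Assume for a contradiction that $d_G(1,[a_n,b_n]_G)\map\infty$. By Lemma \ref{close}, $\ell\cdot o_1$ is unbounded; say $(b_no_1)$ is unbounded. Lemma \ref{shadow} and \eqref{product} give
\[
(b_mo_1|b_{m'}o_1)_{o_1}\ge d(o_1,b_no_1)-2D\qquad(m,m'\ge n).
\]
Thus $b_no_1$ converges to some $\zeta\in\partial X_1$, and $b_no\map\partial f(\zeta)$.

We show that $a_no$ has the same limit. Given $M$, fix $n$ such that $d(o,[b_no,b_mo])\ge M$ for all $m\ge n$. For large $m$ there is a vertex $p\in[b_n,b_m]_G$ with
\[
d_G(1,p)=d_G(1,b_n)+2\delta+1 .
\]
It is farther than $2\delta$ from $[1,b_n]_G$ and, for large $m$, from $[a_m,b_m]_G$. The triangle $1,b_n,b_m$ and the quadrilateral $1,b_n,b_m,a_m$ are slim, so $p$ is within $2\delta$ of both $[1,b_m]_G$ and $[1,a_m]_G$. By Lemma \ref{shadow}, $po$ is within $D+2L\delta$ of both $[o,b_mo]$ and $[o,a_mo]$, and $d(o,po)\ge M-D$. Now \eqref{product} gives $(a_mo|b_mo)_o\ge M-3D-4L\delta$ for all large $m$. As $M$ is arbitrary, $a_mo\map\partial f(\zeta)$.

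In particular $(a_mo_1)$ is unbounded, since $f$ is Lipschitz. As above, it converges to some $\zeta'\in\partial X_1$, and $\partial f(\zeta')=\partial f(\zeta)$. But $[a_mo_1,b_mo_1]$ passes within $D$ of $o_1$ by Lemma \ref{shadow}, so $\zeta'\ne\zeta$. This contradicts injectivity.

\smallskip
{\em Step 2: $H$ is undistorted.}
There is $C$ such that $(a|b)^G_x\le C$ whenever $x\in[a,b]_H$. Otherwise, after translating, there are geodesics $[a_n,b_n]_H$ through $1$ with $(a_n|b_n)^G_1\map\infty$. A subsequence converges to a geodesic line of $H$, with $a_n$ and $b_n$ tending to its ends. By (1) these ends have the same image in $\partial G$, contrary to Step 1.

Choose $N\ge1$ such that $d_H\ge N$ implies $d_G\ge2C+1$. Let $h\in H$ and suppose $k=\lfloor d_H(1,h)/N\rfloor\ge1$. Mark vertices $1=x_0,x_1,\dots,x_k=h$ in order along $[1,h]_H$, at least $N$ apart. Then
\[
d_G(1,x_{j+1})\ge d_G(1,x_j)+d_G(x_j,x_{j+1})-2C\ge d_G(1,x_j)+1 .
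\]
Hence $d_G(1,h)\ge k$, and $H\map G$ is a qi embedding.
\end{proof}

\head{Complexes of groups.}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $H$ acts acylindrically on $B_1$. Let $x,y\in B_1$ be fixed by an infinite subgroup of $H$. That subgroup embeds in $G$ and fixes $f(x)$ and $f(y)$, so $d(f(x),f(y))$ is uniformly bounded. After translating by $H$, the point $x$ lies in a fixed finite subcomplex, and so $f(y)$ lies in a fixed ball. Mitra's criterion, applied to arbitrarily short segments, shows that this ball has bounded preimage. Hence $d(x,y)$ is uniformly bounded.

Martin's theorem now shows that $H$ and $G$ are hyperbolic. It also shows that the vertex stabilizers of both actions, which are conjugates of local groups, are quasiconvex in $G$. Let $X_1$ and $X$ be the $1$-skeleta of $B_1$ and $B$, with their graph metrics. The inclusions $X_1\map B_1$ and $X\map B$ are quasi-isometries \cite[Chapter I.7]{BH}. By stability of quasigeodesics, passing to the $1$-skeleta affects neither Mitra's criterion nor the map $\partial f$. Theorem \ref{graphs} gives the remaining assertions.
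\end{proof}

\head{Some Examples.}

(1) A qi embedding of hyperbolic spaces satisfies Mitra's criterion and is injective on the boundary. So in Theorem \ref{main}, $H$ is quasiconvex whenever $f$ is a qi embedding. This is how the theorem is applied in \cite{ST21} to an edge of a polygon of groups.

(2) The announcement \cite{ST21} also contains a separate statement, its Theorem 0.1, which deduces relative hyperbolicity from finite edge groups and a hyperbolic universal cover. It plays no role above, and as stated it needs a further hypothesis, as a version of Farb's example \cite{Farb} shows. Triangulate $\mathbb R^2$ in the standard way with vertex set $\mathbb Z^2$, and cone off every line $\mathbb R\times\{n\}$, $n\in\mathbb Z$. The result is simply connected and quasi-isometric to $\mathbb R$, though not CAT(0). The group $(3\mathbb Z)^2$ acts on it with finite simplicial quotient and trivial edge stabilizers. Yet this abelian group is not hyperbolic relative to the infinite cyclic stabilizers of the cone points.

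\end{document}
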